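\documentclass[peerreview,a4paper,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}

\DeclareMathOperator{\DMC}{DMC}
\DeclareMathOperator{\MP}{MP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dLC}{d_{\mathrm{LC}}}

\begin{document}
\sloppy
\title{Sharp Comparison of Metrics on DMC Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noisiness distance $d$ between two channels with a common input alphabet of size $q\geq2$ is the largest difference between their optimal guessing probabilities. Nasser showed that it induces the weak-$\ast$ topology of Blackwell measures. We prove sharp quantitative forms of this theorem. The Wasserstein distance between the Blackwell measures is at most $17\,d^{2/(q+2)}$, and the Le Cam distance between the channels is at most $C_q\,d^{2/q}$. Both exponents are optimal for every $q$. If one of the channels has rank at most $n$, the Wasserstein distance is at most $C_q\min\{nd,\,n^{1/3}d^{2/3},\,d^{2/(q+2)}\}$. This bound is attained up to constants when $q\leq3$ or $d\leq n^{-5/4}$, and up to a logarithmic factor otherwise. In particular, the best Lipschitz constant on channels of rank at most $n$ has order $n$. Finally, we answer three questions of Nasser: a coarsest natural topology exists, it is not Hausdorff, and some metrizable natural topology is strictly coarser than the noisiness topology.
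\end{abstract}

\section{Introduction}

A topology on a space of channels tells us which sequences converge. To use an approximation, we also need to know how accuracy in one sense translates into accuracy in another. In this paper, we study this question for discrete memoryless channels (DMCs) with a fixed input alphabet $\X$ of size $q\geq2$ and arbitrary finite output alphabets.

Channels with different output alphabets can be compared in at least three ways. The Le Cam distance $\dLC$ measures how well each channel can be simulated from the other \cite{LeCam}. The Wasserstein distance $W_1$ compares their Blackwell measures, i.e., the distributions of their posteriors. The noisiness distance $d$ of Nasser \cite{Nasser} compares their probabilities of correctly guessing a randomly encoded message. Each distance vanishes exactly on pairs of equivalent channels \cite{Torgersen,Buscemi}.

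Nasser proved that $d$ induces the weak-$\ast$ topology, which is also the topology of $W_1$ and $\dLC$ \cite[Theorem 5]{Nasser}. One direction is the inequality $d\leq qW_1$ \cite[Lemma 7]{Nasser}. The other is obtained by compactness and gives no rate. We show that
\begin{equation}
\label{eqMain}
W_1\leq 17\,d^{2/(q+2)}\qquad\text{and}\qquad \dLC\leq C_q\,d^{2/q},
\end{equation}
and that neither exponent can be increased, for any $q$. If one of the two channels has at most $n$ outputs, we show that
\begin{equation}
\label{eqRank}
W_1\leq C_q\min\big\{nd,\;n^{1/3}d^{2/3},\;d^{2/(q+2)}\big\},
\end{equation}
and we give matching examples in all three ranges, in some cases up to a logarithm. The upper bounds only use encoders with two messages. The examples hold against encoders with any number of messages.

Two-message encoders correspond to the test functions $(\theta\cdot v-t)_+$ on $\R^{q-1}$, which have been studied in connection with zonoids \cite{BourgainLindenstrauss} and neural networks. Given this correspondence, the first inequality in \eqref{eqMain}, with an unspecified constant depending on $q$, follows by duality from an approximation theorem of Yang and Zhou \cite[Theorem 2.1]{YangZhou}, which sharpens one of Bach \cite{Bach}. Yang and Zhou also show that their rate is optimal up to logarithms, which corresponds to the case of two messages. Our contributions to this inequality are the absolute constant and the optimality for $d$ itself. To our knowledge, the exponent $2/q$ for $q\geq3$ and the rank dependence in \eqref{eqRank} are new even for two messages. For $q=2$, it is classical that testing problems determine the Le Cam distance \cite{Torgersen}.

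A parallel line of work compares $W_1$ on $\R^k$ with the Wasserstein distances between one-dimensional projections. For the maximum over projections, Bobkov and G\"otze \cite{BobkovGotze} obtained the exponent $2/(k+2)$, and Niles-Weed and Shkrob \cite{NWS} proved it optimal. See \cite{CFMW,Zighem} for averages over projections and for $W_p$. Doss, Wu, Yang and Zhou \cite{Doss} gave a Lipschitz comparison with constant $\sqrt k\,n^2$ for two measures with $n$ atoms. A constant $O(\sqrt k\,n)$ is obtained in \cite{NWS}, under the hypothesis that an optimal coupling sends each point to a nearest atom. Our linear bound needs no such hypothesis and uses a smaller family of test functions, but we do not track its dependence on the dimension.

Section II introduces the distances and the test functions that we use. The upper bounds on $W_1$ and $\dLC$ are proved in Sections III and IV, and their optimality in Section V. In Section VI, we answer three of the questions on natural topologies that were left open in \cite{Nasser}.

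\section{Preliminaries}

\subsection{Notations}

Let $k=q-1$. We write $A\lesssim A'$ if $A\leq CA'$ for a constant $C$ depending only on $q$, and $A\asymp A'$ if $A\lesssim A'\lesssim A$. Unspecified positive constants $c,C$ depend only on $q$.

Let $\Delta_\X$ be the simplex of probability distributions on $\X$, and let $\pi$ be the uniform distribution. We identify $p\in\Delta_\X$ with $v=p-\pi$, and we identify the hyperplane $\{v\in\R^\X:\sum_xv(x)=0\}$ isometrically with $\R^k$. Then $\Delta_\X$ lies in the closed unit ball $B$. Unless stated otherwise, Lipschitz constants refer to the Euclidean norm $|\cdot|$. For a signed measure $\tau$, we write $\tau(f)=\int f\,d\tau$, and $\|\tau\|$ is the total mass of $|\tau|$. The Fourier transform is $\hat g(\xi)=\int e^{-\ii\xi\cdot v}g(v)\,dv$.

Fix a smooth $\chi:\R^k\to[0,1]$ that equals $1$ on $2B$ and is supported in $3B$. The \emph{weights} associated with a finite sequence of $[0,1]$-valued functions $\chi_l$ are $w_l=\chi_l\prod_{l'<l}(1-\chi_{l'})$. Their sum is $1-\prod_l(1-\chi_l)$, so it is at most $1$, and it equals $1$ wherever some $\chi_l$ does.

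\subsection{Distances between channels}

The \emph{Blackwell measure} $\MP_W$ of a channel $W$ is the distribution of the posterior of a uniform input given the output. The \emph{rank} of $W$ is $|\supp(\MP_W)|$. The Blackwell measures of DMCs are exactly the finitely supported probability measures on $\Delta_\X$ that are \emph{balanced}, i.e., have mean $\pi$ \cite[Proposition 1]{Nasser}.

For an array $a=(a_u)_{u\in[m]}$ of vectors in $\R^\X$, let $F_a(p)=\max_u\langle a_u,p\rangle$ and
$$P_c(a,W)=\max_D\sum_{u,x,y}a_u(x)W(y|x)D(u|y)=q\int F_a\,d\MP_W,$$
where $D$ ranges over the channels from the output alphabet of $W$ to $[m]=\{1,\ldots,m\}$. If $a\in\Delta_{[m]\times\X}$, this is the optimal probability of guessing the message $u$.

Given two channels $W,W'$ with input alphabet $\X$, we always write
$$\sigma=\MP_W-\MP_{W'},$$
and we omit the arguments $W,W'$ from all distances. Note that $\sigma$ annihilates affine functions.
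\begin{itemize}
\item The \emph{noisiness distance} $d$ is the supremum of $|P_c(a,W)-P_c(a,W')|=q|\sigma(F_a)|$ over $m\geq1$ and $a\in\Delta_{[m]\times\X}$. The same supremum with $m=2$ is denoted $d_2$.
\item The \emph{Le Cam distance} is $\dLC=\max\{\delta(W,W'),\delta(W',W)\}$, where
$$\delta(W,W')=\min_V\max_x\|(V\circ W)(\cdot|x)-W'(\cdot|x)\|_{TV}.$$
\item $W_1$ is the Wasserstein distance between $\MP_W$ and $\MP_{W'}$ for the metric $\|p-p'\|_{TV}=\frac12\|p-p'\|_1$. By Kantorovich duality, it is the supremum of $\sigma(f)$ over the functions $f$ that are $1$-Lipschitz for this metric. Using the Euclidean metric changes it by at most a constant factor.
\end{itemize}
For a unit vector $\theta\in\R^k$ and $t\in\R$, define
$$R_\theta(t)=\int(\theta\cdot v-t)_+\,d\sigma(v),\qquad\rho=\sup_{\theta,t}|R_\theta(t)|.$$

\begin{mylem}
\label{lemDual}
We have $d_2/q\leq\rho\leq d_2\leq d\leq\dLC$, and
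$$\dLC\asymp\sup\{|\sigma(F)|:\;F:\R^k\to\R\text{ is convex and $1$-Lipschitz}\}.$$
\end{mylem}
\begin{proof}
The last assertion is a form of Le Cam's randomization criterion \cite{LeCam,Torgersen}. All assertions are proved in Appendix \ref{appDual}.
\end{proof}

\subsection{Test functions}

A \emph{bump} is a smooth function supported in $3B$ whose derivatives of orders $0,\ldots,k+3$ are bounded by a constant depending only on $q$. For a Schwartz function $g$, let
$$[g]^2=(2\pi)^{-k}\int|\xi|^{k+3}|\hat g(\xi)|^2\,d\xi.$$
The next lemma lists the test functions that $\rho$ controls directly. Part (a) is dual to a known Sobolev embedding (see \cite{MSX}); we need its constant.

\begin{mylem}
\label{lemTest}
Let $u$ be a bump, $s\in\R^k$, $r>0$ and $b\geq0$.
\begin{itemize}
\item[(a)] $\sigma(g)^2\leq(2\pi)^{1-k}|\mathbb S^{k-1}|\,[g]^2\rho^2$ for every Schwartz function $g$.
\item[(b)] If $g(v)=u(T(v-s))$ for a matrix $T$, then $|\sigma(g)|\lesssim\|T\|\rho$.
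\item[(c)] If $g(v)=\sqrt{b^2+|v-s|^2}$ or $g(v)=|v-s|\,u((v-s)/r)$, then $|\sigma(g)|\lesssim\rho$.
\end{itemize}
\end{mylem}
\begin{proof}
See Appendix \ref{appTest}.
\end{proof}

\section{Bounding the Wasserstein distance}

In this section and the next, we prove bounds in terms of $\rho$. They imply the same bounds in terms of $d_2$ and $d$. When we choose a scale as a function of $\rho$, the case $\rho=0$ is obtained by letting the scale tend to zero.

\subsection{Channels of arbitrary rank}

\begin{mythe}
\label{theW}
For every $q\geq2$ and every two channels, $W_1\leq17\,\rho^{2/(q+2)}$.
\end{mythe}
\begin{proof}
Let $f$ be $1$-Lipschitz on $\Delta_\X$ for $\|\cdot\|_{TV}$. After adding a constant, $|f|\leq\frac12$. Extend $f$ to $\R^k$ with the same Lipschitz constant, and truncate it between $\pm(\frac12-\mathrm{dist}_{TV}(\cdot,\Delta_\X))_+$. The result is still $1$-Lipschitz for $\|\cdot\|_{TV}$, and it is supported in $\{\|v\|_1\leq3\}$, where the norm is that of $\R^\X$. Deleting one of the $q$ coordinates divides volumes by $\sqrt q$, so this set has volume at most $\sqrt q\,6^k/k!$. Since $|\nabla f|\leq\sqrt q/2$, we get
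$$\|\nabla f\|_2^2\leq\tfrac14q^{3/2}(6e/k)^k.$$

For $h>0$, let $g(v)=\E f(v+hG/q)$, where $G$ is a standard Gaussian vector in $\R^k$. Each of the $q$ coordinates of $G$ in $\R^\X$ has variance at most $1$, so $\|f-g\|_\infty\leq h/\sqrt{2\pi}\leq0.4h$. Moreover,
$$[g]^2\leq\|\nabla f\|_2^2\,\sup_{r>0}r^qe^{-h^2r^2/q^2}=\|\nabla f\|_2^2\left(\frac{q^3}{2eh^2}\right)^{q/2}.$$
We apply Lemma \ref{lemTest}(a) with $|\mathbb S^{k-1}|\leq k(2\pi e/k)^{k/2}$:
\begin{align*}
\sigma(g)^2&\leq\rho^2h^{-q}\,\frac{\pi kq^3}{2\sqrt{2e}}\left(\frac qk\right)^{3k/2}\left(\frac{3e}{\sqrt\pi}\right)^k\\
&\stackrel{(a)}{\leq}\rho^2h^{-q}\,kq^3\,5^q\stackrel{(b)}{\leq}\rho^2(20/h)^q,
\end{align*}
where (a) uses $(q/k)^k\leq e$, $\pi e/(2\sqrt2)<5$ and $3e/\sqrt\pi<5$, and (b) uses $(q-1)q^3\leq4^q$. Hence $\sigma(f)\leq0.8h+\rho(20/h)^{q/2}$. Take $h=20\rho^{2/(q+2)}$.
\end{proof}

Together with $d\leq qW_1$, this recovers \cite[Theorem 5]{Nasser}. The proof applies unchanged to balanced measures with infinite support.

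\subsection{Channels of bounded rank}

\begin{mythe}
\label{theRank}
If one of the two channels has rank at most $n$, then
$$W_1\lesssim\min\{n\rho,\;n^{1/3}\rho^{2/3}\}.$$
\end{mythe}
\begin{proof}
Assume that $S=\supp(\MP_{W'})$ has at most $n$ points, and let $f:\R^k\to\R$ be $1$-Lipschitz. We construct majorants of $f$ that approach $f$ on $S$.

Let $r_i=2\cdot3^{-i}$. Choose $S_0\subset S_1\subset\cdots\subset S$ such that $S_i$ is a maximal subset of $S$ with mutual distances at least $r_i$. Then $S_0$ is a singleton $\{s_0\}$, and each point of $S$ is within $r_i$ of $S_i$. Let $(w_{i,s})_{s\in S_i}$ be the weights associated with the functions $\chi((v-s)/r_i)$, taken in any order, and let $w_i$ be their sum. For fixed $i$, the supports of these functions have bounded overlap, so $|D^\ell w_{i,s}|\lesssim r_i^{-\ell}$ for $\ell\leq k+3$. We have $w_i=1$ at every point within $r_i$ of $S$, and in particular on the support of $w_{i+1}$.

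Fix $\kappa\in\{0,1\}$ and put
$$c_{i,s}(v)=f(s)+\sqrt{\kappa r_i^2+|v-s|^2}\geq f(v).$$
Define $g_0=c_{0,s_0}$ and $g_i=(1-w_i)g_{i-1}+\sum_sw_{i,s}c_{i,s}$ for $i\geq1$. Then $g_i\geq f$ everywhere, and $g_i=\sum_sw_{i,s}c_{i,s}\leq f+7r_i$ wherever $w_i=1$. Therefore, for every $I\geq0$,
\begin{equation}
\label{eqTelescope}
\sigma(f)\leq7r_I+\sigma(g_I)\leq7r_I+C\rho+\sum_{i<I}|\sigma(g_{i+1}-g_i)|,
\end{equation}
where we bounded $\sigma(g_0)$ by Lemma \ref{lemTest}(c). Furthermore,
\begin{equation}
\label{eqIncrement}
g_{i+1}-g_i=\sum_{s\in S_i,\;s'\in S_{i+1}}w_{i,s}w_{i+1,s'}\,(c_{i+1,s'}-c_{i,s}),
\end{equation}
and only the pairs with $|s-s'|\leq4r_i$ contribute.

First take $\kappa=0$. The terms with $s=s'$ vanish. Any other term is
$$w_{i,s}(v)w_{i+1,s'}(v)\big(f(s')-f(s)+|v-s'|-|v-s|\big),$$
and its integral against $\sigma$ is $O(\rho)$ by Lemma \ref{lemTest}(b) and (c). We count these terms over all $i$, with $S_{-1}=S_{-2}=\emptyset$. Since $0<|s-s'|<9r_i$, at least one of $s,s'$ belongs to $S_{i+1}\setminus S_{i-2}$. A point of $S$ belongs to this set for at most three values of $i$. For each of them, it has $O(1)$ points of $S_{i+1}$ within distance $4r_i$. So there are $O(n)$ terms in total. Letting $I\to\infty$ in \eqref{eqTelescope} gives $\sigma(f)\lesssim n\rho$.

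Now take $\kappa=1$. By \eqref{eqIncrement}, the function $g=g_{i+1}-g_i$ is smooth, satisfies $|D^\ell g|\lesssim r_i^{1-\ell}$ for $\ell\leq k+3$, and is supported in a set of volume $O(nr_i^k)$. The Cauchy--Schwarz inequality gives
$$[g]^2\lesssim\|g\|_2\,\|D^{k+3}g\|_2\lesssim nr_i^k\cdot r_i\cdot r_i^{-k-2}=n/r_i.$$
By Lemma \ref{lemTest}(a) and \eqref{eqTelescope}, we obtain $\sigma(f)\lesssim r_I+\rho\sqrt{n/r_I}$. If $n\rho^2\leq1$, choose $r_I\asymp(n\rho^2)^{1/3}$. Otherwise, use $W_1\leq1$.
\end{proof}

\section{Bounding the Le Cam distance}

Lemma \ref{lemDual} and Theorem \ref{theW} give $\dLC\lesssim\rho^{2/(q+2)}$. To reach the optimal exponent, we decompose a convex function into bumps on ellipsoids adapted to its curvature. Lemma \ref{lemTest}(b) charges each bump only for the shortest axis of its ellipsoid.

We use the moment comparison for log-concave distributions \cite{Borell}: if $Z$ is a linear functional of a random vector with a log-concave density, then $\E|Z-\E Z|^\ell\leq C_\ell(\operatorname{Var}Z)^{\ell/2}$ for $\ell\geq2$. Bubeck and Eldan \cite{BubeckEldan} used such a comparison to show that log-Laplace transforms are self-concordant, and we borrow this idea. The partition of unity below is the usual one for a slowly varying metric \cite[Section 1.4]{Hormander}.

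\begin{mythe}
\label{theLC}
For every $q\geq2$ and every two channels, $\dLC\lesssim\rho^{2/q}$.
\end{mythe}
\begin{proof}
Let $F$ be convex and $1$-Lipschitz. If $q=2$, then $|\sigma(F)|=|\int R_1\,dF'|\leq2\rho$. Assume now that $q\geq3$.

\emph{Smoothing.} For $v\in\R^k$ and $y\in B$, let
$$\psi_v(y)=v\cdot y-\max_{z\in B}\big(z\cdot y-F(z)\big),\qquad\tilde F(v)=\max_{y\in B}\psi_v(y).$$
The function $\psi_v$ is concave. Since the subgradients of $F$ lie in $B$, we have $\tilde F=F$ on $B$. For $\beta\geq1$, define
$$\Lambda_\beta(v)=\log\int_Be^{\beta\psi_v(y)}\,dy,\qquad F_\beta=\frac{\Lambda_{2\beta}-\Lambda_\beta}{\beta}.$$
Clearly, $F_\beta\leq\tilde F$. If $y^*$ maximizes $\psi_v$, then $2\psi_v(\frac{y+y^*}2)\geq\psi_v(y)+\tilde F(v)$. Restricting the integral in $\Lambda_{2\beta}$ to $\frac12(B+y^*)$ thus gives
\begin{equation}
\label{eqSmooth}
\tilde F-\frac{k\log2}{\beta}\leq F_\beta\leq\tilde F.
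\end{equation}

\emph{Local norms.} Fix $\beta$ and let $H=\beta(F_{2\beta}-F_\beta)$. Then $|H|\leq k$, and $H=\frac12\Lambda_{4\beta}-\frac32\Lambda_{2\beta}+\Lambda_\beta$. Put
$$\Psi(v)=\tfrac12|v|^2+\Lambda_\beta(v)+\Lambda_{2\beta}(v)+\Lambda_{4\beta}(v),\qquad A=D^2\Psi,\qquad|z|_v^2=z\cdot A(v)z.$$
The derivative $D^\ell\Lambda_\beta(v)[z,\ldots,z]$ is the $\ell$-th cumulant of $\beta z\cdot Y$, where $Y$ has the log-concave density proportional to $e^{\beta\psi_v}$ on $B$. The case $\ell=2$ shows that $|z|_v\geq|z|$. Moment comparison and polarization give
\begin{equation}
\label{eqCumulant}
|D^\ell H(v)[z_1,\ldots,z_\ell]|\lesssim|z_1|_v\cdots|z_\ell|_v
\end{equation}
for $2\leq\ell\leq k+3$, and likewise $|D^3\Psi(v)[z,z',z']|\lesssim|z|_v|z'|_v^2$.

Let $|z|_v=1$. The last inequality with $z'=z$ shows that $1/|z|_{v+tz}$ has a bounded derivative in $t$, so $|z|_{v+tz}\leq2$ for $|t|$ below a constant. For such $t$ and any $z'\neq0$, it then shows that $\log|z'|_{v+tz}$ has a bounded derivative. Hence there is a constant $0<c\leq\frac16$ such that
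\begin{equation}
\label{eqSlow}
\tfrac12A(v)\preceq A(v')\preceq2A(v)\quad\text{whenever }|v'-v|_v\leq6c.
\end{equation}
Taylor's formula on a segment of $|\cdot|_v$-length $c$, together with $|H|\leq k$, extends \eqref{eqCumulant} to $\ell=1$.

\emph{Partition of unity.} Let $E_v=\{v':|v'-v|_v\leq c\}$. For $v\in B$, these ellipsoids lie in $2B$, and their volumes are bounded below for fixed $\beta$. So there is a finite maximal family of points $v_i\in B$ for which the $E_{v_i}$ are disjoint. For each $v\in B$, the ellipsoid $E_v$ meets some $E_{v_i}$, and \eqref{eqSlow} gives $|v-v_i|_{v_i}\leq3c$.

Let $T_i=A(v_i)^{1/2}/(2c)$, and let $w_i$ be the weights associated with the functions $\chi_i(v)=\chi(T_i(v-v_i))$. They sum to $1$ on $B$. If $v\in\supp(\chi_i)$, then $A(v_i)$ and $A(v)$ are within a factor $2$ of each other. Comparing the volumes of the disjoint $E_{v_i}$ with that of a $|\cdot|_v$-ball of radius $10c$ shows that this happens for $O(1)$ indices $i$. Hence $w_i$ also satisfies the bounds \eqref{eqCumulant}, and $w_iH=u_i(T_i(\cdot-v_i))$ for a bump $u_i$. Since $E_{v_i}$ has volume $\asymp(\det A(v_i))^{-1/2}$, Lemma \ref{lemTest}(b) gives
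\begin{align*}
|\sigma(H)|&\lesssim\rho\sum_i\|A(v_i)\|^{1/2}\lesssim\rho\int_{2B}\sqrt{\tr A\cdot\det A}\\
&\leq\rho\left(\int_{2B}\tr A\right)^{1/2}\left(\int_{2B}\det A\right)^{1/2}.
\end{align*}
On $2B$ we have $|\nabla\Psi|\leq9\beta$. The first integral is therefore $O(\beta)$, by the divergence theorem. Since $\nabla\Psi$ is injective, the second is the volume of $\nabla\Psi(2B)$, which is $O(\beta^k)$. We conclude that
$$|\sigma(F_{2\beta}-F_\beta)|\lesssim\rho\,\beta^{q/2-1}.$$

\emph{Summation.} The derivatives of $\Lambda_1$ and $\Lambda_2$ are cumulants of bounded random vectors. So $\chi\cdot(F_1-F_1(0))$ is a bump, and $|\sigma(F_1)|\lesssim\rho$. Summing over powers of two and using \eqref{eqSmooth}, we get $|\sigma(F)|\lesssim\beta^{-1}+\rho\beta^{q/2-1}$ for every $\beta\in\{1,2,4,\ldots\}$. Choose $\beta\asymp\rho^{-2/q}$ and apply Lemma \ref{lemDual}.
\end{proof}

\section{Optimality of the bounds}

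\subsection{From signed measures to channels}

Fix a radius $R\geq1$, depending only on $q$, that is large enough for the constructions below. A \emph{perturbation} is a signed measure $\tau$ on $RB$ that annihilates affine functions and satisfies $\|\tau\|\leq1$. Let $\F_m$ be the set of maxima of $m$ affine functions $v\mapsto b\cdot v+b'$ with $|b|,|b'|\leq1$. Define
$$\|\tau\|_*=\sup_{m\geq1}\frac1m\sup_{f\in\F_m}|\tau(f)|.$$
By discretizing the coefficients, we see that for $0<\gamma\leq1$, the set $\F_m$ has a $\gamma$-net of size at most $(C/\gamma)^{qm}$ for the uniform norm on $RB$.

\begin{mylem}
\label{lemRealize}
For every finitely supported perturbation $\tau$, there are two channels of rank at most $|\supp(\tau)|+1$ such that $\sigma$ is the image of $\tau$ under $v\mapsto v/(2qR)$. They satisfy $d\leq3q\|\tau\|_*$.
\end{mylem}
\begin{proof}
The positive and negative parts of the image have the same mass $\alpha\leq\frac12$ and the same first moment $b$, with $|b|\leq\alpha/(2q)$. Adding to both an atom of mass $1-\alpha$ at $-b/(1-\alpha)$ gives two balanced probability measures on $\frac1{2q}B$. On this ball, $\frac1{2q}\leq p(x)\leq\frac3{2q}$ for every $x$. So they are Blackwell measures.

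Let $a\in\Delta_{[m]\times\X}$ and $\lambda=\max_u\|a_u\|_1$. On the same ball, a row with $\|a_u\|_1<\lambda/3$ never attains the maximum defining $F_a$. The number $m'$ of the other rows is at most $3/\lambda$. Hence $\sigma(F_a)=\lambda\tau(f)$ for some $f\in\F_{m'}$, and $|\sigma(F_a)|\leq3\|\tau\|_*$.
\end{proof}

\begin{mylem}
\label{lemSigns}
Let $(\tau_l)$ be finitely many perturbations with $\sum_l\|\tau_l\|\leq1$, and let $0<\eta\leq1$. Assume that $\sum_l\tau_l(f)^2\leq m\eta^2$ for all $m\geq1$ and $f\in\F_m$. Then there are signs $\zeta_l=\pm1$ such that
$$\Big\|\sum_l\zeta_l\tau_l\Big\|_*\lesssim\eta\sqrt{\log(e/\eta)}.$$
\end{mylem}
\begin{proof}
Choose the signs independently and uniformly. For $f\in\F_m$, Hoeffding's inequality shows that $|\sum_l\zeta_l\tau_l(f)|$ exceeds $Km\eta\sqrt{\log(e/\eta)}$ with probability at most $2(\eta/e)^{K^2m/2}$. For a large constant $K$, the sum of these probabilities over all $m$ and over $\eta$-nets of the $\F_m$ is less than $1$. Passing from the net to $\F_m$ costs at most $\eta$.
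\end{proof}

\subsection{The Wasserstein distance}

For $n\geq2$ and $0<\epsilon\leq1$, let $\omega(n,\epsilon)$ be the supremum of $W_1$ over the pairs of channels that both have rank at most $n$ and satisfy $d\leq\epsilon$. Define $\omega_2$ in the same way using $d_2$, and let
$$\Omega(n,\epsilon)=\min\big\{n\epsilon,\;n^{1/3}\epsilon^{2/3},\;\epsilon^{2/(q+2)}\big\}.$$

\begin{mythe}
\label{theSharp}
For all $q\geq2$, $n\geq2$ and $0<\epsilon\leq1$, we have:
\begin{itemize}
\item[(a)] $\Omega\big(n,\epsilon/\sqrt{\log(e/\epsilon)}\big)\lesssim\omega(n,\epsilon)\lesssim\Omega(n,\epsilon)$.
\item[(b)] $\omega_2(n,\epsilon)\asymp\Omega(n,\epsilon)$.
\item[(c)] $\omega(n,\epsilon)\asymp\Omega(n,\epsilon)$ if $q\leq3$ or $\epsilon\leq n^{-5/4}$.
\end{itemize}
\end{mythe}
\begin{proof}
The upper bounds follow from Theorems \ref{theW} and \ref{theRank}. For $n\leq3$, the lower bounds follow from the Blackwell measures $\delta_0$ and $\frac12(\delta_v+\delta_{-v})$ with $|v|=c\epsilon$, because $d\leq qW_1$. Assume that $n\geq4$.

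\emph{Construction.} Take integers $0\leq j\leq q-2$ and $1\leq M\leq N$, and work in $\R\times\R^j\subset\R^k$. Put $L=M^j$ and $\eta=N^{-2}L^{-1/2}$. Let $T:\R\to\R$ be the piecewise linear interpolation of the values
$$T(i/N)=\frac{(-1)^i}{N}\left(1-\frac{|i|}N\right)_+,\qquad i\in\mathbb Z.$$
Its Fourier transform is the product of the transform of a tent function and a shifted Fej\'er kernel, so it is nonnegative. Hence
\begin{equation}
\label{eqFejer}
T(t)=\frac1N\int e^{\ii\xi t}\,d\nu(\xi)\quad\text{for a probability measure }\nu.
\end{equation}
The measure $T''$ has $2N+1$ atoms, annihilates affine functions, and satisfies $\|T''\|=4N$. For $l\in[M]^j$ and signs $\zeta_l$, define
$$\tau_l=\frac1{4NL}\,T''\otimes\delta_{l/N},\qquad\tau=\sum_l\zeta_l\tau_l.$$
The positive and negative parts of $\tau$ have mass $\frac12$, and their supports are at least $1/N$ apart. So Lemma \ref{lemRealize} gives channels of rank at most $4NL$ with $W_1\gtrsim1/N$. If $f$ is convex and $1$-Lipschitz and $f_l(t)=f(t,l/N)$, then
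\begin{equation}
\label{eqLine}
\tau_l(f)=\frac1{4NL}\int T\,df_l',
\end{equation}
where $df_l'$ is a positive measure of mass at most $2$.

\emph{Choice of signs.} We claim that the signs can be chosen to achieve any one of the following bounds:
\begin{itemize}
\item[(i)] $d\lesssim\eta\sqrt{\log(e/\eta)}$.
\item[(ii)] $d_2\lesssim\eta$.
\item[(iii)] $d\lesssim\eta$, provided that $j\leq1$.
\end{itemize}
By \eqref{eqLine}, $\sum_l\tau_l(f)^2\leq\eta^2$. This gives (i) by Lemma \ref{lemSigns}, and it gives (ii) and (iii) when $j=0$.

For the remaining cases, let $(z_i)$ be the Rudin--Shapiro sequence of signs \cite{Rudin}. The sum of $z_ie^{\ii i\xi}$ over a dyadic block of length $2^b$ has modulus at most $2^{(b+1)/2}$. An interval $I$ of positive integers is a disjoint union of dyadic blocks, at most two of each length. Hence
\begin{equation}
\label{eqRS}
\sup_{\xi\in\R}\Big|\sum_{i\in I}z_ie^{\ii i\xi}\Big|\lesssim\sqrt{|I|}.
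\end{equation}
Take $\zeta_l=z_{l_1}\cdots z_{l_j}$. If $f(v)=(\theta\cdot v-t)_+$, then $df_l'$ is zero or an atom of mass $|\theta_1|$ whose position is affine in $l$. Equations \eqref{eqFejer}--\eqref{eqRS} give $|\tau(f)|\lesssim\sqrt L/(N^2L)=\eta$. Since $d_2\leq q\rho$, this proves (ii).

Now let $j=1$, and let $f\in\F_m$ be the maximum of affine functions $\ell_1,\ldots,\ell_m$. By continuity, we may assume that their slopes in the first variable are distinct, and that no three of them agree at a point of the $M$ lines $\R\times\{l/N\}$. For $u<u'$, let $b_{uu'}\leq2$ be the absolute difference of the slopes of $\ell_u$ and $\ell_{u'}$. Let $I_{uu'}$ be the set of $l\in[M]$ whose line meets $\{\ell_u=\ell_{u'}=f\}$. The latter set is convex, so $I_{uu'}$ is an interval. The measure $df_l'$ consists of one atom of mass $b_{uu'}$ for each pair with $l\in I_{uu'}$, and the position of this atom is affine in $l$. In particular, $\sum b_{uu'}|I_{uu'}|\leq2M$. By \eqref{eqFejer}--\eqref{eqRS},
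$$|\tau(f)|\lesssim\frac{\sum b_{uu'}\sqrt{|I_{uu'}|}}{N^2M}\leq\frac{\big(\sum b_{uu'}\big)^{1/2}\big(\sum b_{uu'}|I_{uu'}|\big)^{1/2}}{N^2M}\lesssim m\eta.$$
This proves (iii).

\emph{Choice of parameters.} Let $\epsilon_0=n^{-(j+4)/(2j+2)}$. We first choose real values of $N$ and $M$ as follows. The middle range is empty when $j=0$.
$$\begin{array}{c|c|c|c}
\text{range}&N&M&\epsilon/(\eta N)\\\hline
\epsilon\leq n^{-2}&n&1&n\epsilon\\
n^{-2}<\epsilon\leq\epsilon_0&(n\epsilon^2)^{-1/3}&(n/N)^{1/j}&n^{1/3}\epsilon^{2/3}\\
\epsilon_0<\epsilon\leq1&\epsilon^{-2/(j+4)}&N&\epsilon^{2/(j+4)}
\end{array}$$
In each row, $1\leq M\leq N$, $NM^j\leq n$ and $\eta\geq\epsilon$. Apply $t\mapsto\max\{1,\lfloor t/4\rfloor\}$ to $N$ and $M$. This ensures $4NL\leq n$, preserves $M\leq N$ and $\eta\geq\epsilon$, and changes the last column by at most a constant factor.

Multiply $\tau$ by $c\epsilon/\eta$, where $c$ is small. The resulting channels have $W_1\gtrsim\epsilon/(\eta N)$. They satisfy $d_2\leq\epsilon$ in case (ii) and $d\leq\epsilon$ in case (iii). Taking $j=q-2$ proves (b), and (c) for $q\leq3$. Taking $j=1$, for which $\epsilon_0=n^{-5/4}$, proves the rest of (c). For (a), take $j=q-2$, use (i), and carry out the same steps with $\epsilon'=\epsilon/\sqrt{\log(e/\epsilon)}$ in place of $\epsilon$. Since $\eta\geq\epsilon'$, we have $\log(e/\eta)\leq2\log(e/\epsilon)$, and so $d\leq\epsilon$.
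\end{proof}

\begin{mycor}
For every $q\geq2$, an inequality $W_1\lesssim d^\alpha$ with $\alpha>0$ holds for all channels if and only if $\alpha\leq2/(q+2)$. Among non-equivalent channels of rank at most $n$, where $n\geq2$, the supremum of $W_1/d$ is $\asymp n$.
\end{mycor}
\begin{proof}
The upper bounds are Theorems \ref{theW} and \ref{theRank}. For the converse statements, let $n\to\infty$ and then $\epsilon\to0$ in Theorem \ref{theSharp}(a), and take $\epsilon=n^{-2}$ in Theorem \ref{theSharp}(c).
\end{proof}

\subsection{The Le Cam distance}

Let $q\geq3$ and $j=q-2$, and write the points of $\R^k$ as $(t,z)\in\R\times\R^j$. Our perturbation consists of thin plates with vanishing moments, a device also used in \cite{CFMW,NWS}. We place the plates along a hypersurface of controlled curvature, so that a difference of two convex functions detects many of them at once. We make the hypersurface random at every scale, so that a maximum of few affine functions detects only a few.

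Fix a large integer $J$ and let $h=4^{-J}$. The cube of level $0$ is $[0,1]^j$. To obtain the cubes of level $i\in[J]$, cut each cube of level $i-1$ into $2^j$ equal \emph{cells}, and shrink each cell about its center by the factor $1-1/J$. The cubes of level $i$ have side $\asymp2^{-i}$. The cubes of level $J$ are called \emph{leaves}, and their total volume is at least $4^{-j}$.

For a cube $Q$ of level $i\geq1$, choose a smooth function $\chi_Q$ that equals $1$ on $Q$, is supported in the interior of its cell, and satisfies $|D^\ell\chi_Q|\lesssim(J2^i)^\ell$ for $\ell\leq2$. Let $z_Q$ be the center of $Q$. Choose $\alpha_Q\in[0,4^{-i}]$ and $\beta_Q\in[0,2^{-i}]^j$ uniformly, all independently, and define
$$\Phi(z)=\sum_Q\chi_Q(z)\big(\alpha_Q+\beta_Q\cdot(z-z_Q)\big).$$
The cells containing a given point in their interior are nested, and only the smallest can contribute to $D^2\Phi$ at that point. Hence
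\begin{equation}
\label{eqPhi}
|\Phi|\lesssim1,\qquad|\nabla\Phi|\lesssim J,\qquad|D^2\Phi|\lesssim J^2.
\end{equation}
Let $\partial f(t,z)=f(t+h,z)-f(t,z)$. For a leaf $P$ of volume $|P|$, define the perturbation
$$\tau_P(f)=2^{-q}\int_P(\partial^qf)(\Phi(z),z)\,dz,$$
which satisfies $\|\tau_P\|=|P|$.

\begin{mylem}
\label{lemSurface}
There is a realization of $\Phi$ such that for all $m\geq1$ and $f\in\F_m$,
$$\sum_P\left(\frac{\tau_P(f)}{h|P|}\right)^2\lesssim mJ.$$
\end{mylem}
\begin{proof}
See Appendix \ref{appSurface}.
\end{proof}

\begin{mythe}
\label{theSharpLC}
If $q\geq3$, then for every large $J$ there are two channels with
$$d\lesssim J\,2^{-qJ}\qquad\text{and}\qquad\dLC\gtrsim J^{-2}\,2^{-2J}.$$
\end{mythe}
\begin{proof}
Take $\Phi$ from Lemma \ref{lemSurface}. Since $h|P|\asymp2^{-qJ}$, Lemma \ref{lemSigns} gives signs such that $\tau=\sum_P\zeta_P\tau_P$ satisfies $\|\tau\|_*\lesssim J2^{-qJ}$. We may assume that at least half of the signs are positive. Let
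$$\tilde\Phi=\Phi+qh-h\sum_{P:\,\zeta_P=1}\chi_P,\qquad f(t,z)=(t-\tilde\Phi(z))_+.$$
On a leaf $P$, the quantity $(\partial^qf)(\Phi(z),z)$ equals $h$ if $\zeta_P=1$, and $0$ otherwise. Hence $\tau(f)\gtrsim h$. On the other hand,
$$f(t,z)=\max\{t-\tilde\Phi(z)+K|z|^2,\;K|z|^2\}-K|z|^2.$$
The function $\tilde\Phi$ also satisfies \eqref{eqPhi}. So for a suitable $K\asymp J^2$, this writes $f$ as a difference of two convex functions that are $O(J^2)$-Lipschitz on $RB$. Their restrictions to $RB$ extend to convex functions on $\R^k$ with the same Lipschitz constants. Therefore, $|\tau(F)|\gtrsim h/J^2$ for some convex $1$-Lipschitz $F$.

Finally, replace the integrals over the leaves by Riemann sums. This gives a finitely supported perturbation, and it changes $\tau(g)$ by an arbitrarily small amount, uniformly over $1$-Lipschitz $g$. Lemmas \ref{lemRealize} and \ref{lemDual} complete the proof.
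\end{proof}

\begin{mycor}
For every $q\geq2$, an inequality $\dLC\lesssim d^\alpha$ with $\alpha>0$ holds for all channels if and only if $\alpha\leq2/q$. In particular, $d$ and $\dLC$ are Lipschitz equivalent if and only if $q=2$.
\end{mycor}
\begin{proof}
Combine Theorems \ref{theLC} and \ref{theSharpLC}. For $q=2$, exponents above $1$ are excluded because $d\leq\dLC$ and $d$ takes arbitrarily small positive values.
\end{proof}

\section{Coarser natural topologies}

Let $\DMC_{\X,\ast}^{(o)}$ be the space of equivalence classes of channels with input alphabet $\X$, and let $K_n$ be the set of classes of rank at most $n$. It is shown in \cite{Nasser} that $K_n$ is compact in its quotient topology, and that $d$, hence also $W_1$, induces this topology. A topology on $\DMC_{\X,\ast}^{(o)}$ is \emph{natural} if its restriction to each $K_n$ is the quotient topology. The finest such topology is the \emph{strong topology} $\mathcal T_s$.

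Nasser asked whether every natural topology is Hausdorff, whether a coarsest one exists, and whether one is coarser than the noisiness topology. Let $\mathcal T_0$ be the topology whose closed sets are the whole space and the closed subsets of the spaces $K_n$.

\begin{myprop}
A topology $\mathcal T$ is natural if and only if $\mathcal T_0\subset\mathcal T\subset\mathcal T_s$. The topology $\mathcal T_0$ is not Hausdorff. Moreover, there is a metrizable natural topology that is strictly coarser than the noisiness topology.
\end{myprop}
\begin{proof}
Since $K_n$ is a closed subspace of $K_{n'}$ for $n\leq n'$, the topology $\mathcal T_0$ is natural. So is every topology between $\mathcal T_0$ and $\mathcal T_s$. Conversely, let $\mathcal T$ be natural and let $A$ be closed in $K_n$. For every $n'\geq n$, the $\mathcal T$-closure of $A$ meets $K_{n'}$ in the closure of $A$ in $K_{n'}$, which is $A$. Hence $A$ is $\mathcal T$-closed, and $\mathcal T_0\subset\mathcal T$. Since ranks are unbounded, any two non-empty $\mathcal T_0$-open sets intersect.

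For the last assertion, identify classes with their Blackwell measures. Fix a balanced measure $\mu_\infty$ with infinite support, and let $\phi(\mu)$ be the $W_1$-distance from $\mu$ to $\{\delta_0,\mu_\infty\}$. Define
$$D(\mu,\nu)=\min\{W_1(\mu,\nu),\;\phi(\mu)+\phi(\nu)\}.$$
This is a metric on $\DMC_{\X,\ast}^{(o)}$, because $\phi$ is $1$-Lipschitz and vanishes at only one point of this space. Since $D\leq W_1$ and each $K_n$ is compact, its topology is natural and coarser than the noisiness topology. By \cite[Proposition 12]{Nasser}, some sequence of finitely supported balanced measures converges to $\mu_\infty$ in $W_1$. It converges to $\delta_0$ in $D$ but not in $W_1$.
\end{proof}

\section{Conclusion}

The noisiness metric controls the Wasserstein distance with exponent $2/(q+2)$ and the Le Cam distance with exponent $2/q$. Two messages suffice for both bounds, and allowing more messages improves neither exponent. On channels of bounded rank the comparison with $W_1$ is Lipschitz, with a constant that grows linearly in the rank.

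Two logarithmic gaps remain. For $q\geq4$ and $\epsilon>n^{-5/4}$, we do not know whether the logarithm in Theorem \ref{theSharp}(a) can be removed. For $q\geq3$, we do not know whether the powers of $J$ in Theorem \ref{theSharpLC} can be removed. It would also be useful to determine how the constants in Theorems \ref{theRank} and \ref{theLC} depend on $q$.

\appendices

\section{Proof of Lemma \ref{lemDual}}
\label{appDual}

On $\Delta_\X$ we have $|v|^2\leq1-1/q$, so $R_\theta(t)=0$ unless $t^2\leq1-1/q$. For such $t$, write $\theta\cdot v-t=\langle b,p\rangle$ with $b=\theta-t\mathbf1$. Then $|b|^2=1+qt^2\leq q$, and so $\|b\|_1\leq q$. For the encoder $a=(b_+,b_-)/\|b\|_1$, the function $\|b\|_1F_a$ differs from $\langle b,p\rangle_+$ by an affine function. This gives $\rho\leq d_2$. Conversely, for any two-message encoder, $F_a$ differs by an affine function from $\langle a_1-a_2,p\rangle_+$, and $|a_1-a_2|\leq1$. This gives $d_2\leq q\rho$.

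Degrading a channel does not increase $P_c(a,\cdot)$. Changing each row of a channel by at most $\epsilon$ in total variation changes $P_c(a,\cdot)$ by at most $\epsilon$ if $a$ is a probability distribution, and by at most $2q\epsilon\max_{u,x}|a_u(x)|$ in general. The first bound gives $d\leq\dLC$. By taking supporting hyperplanes, a convex $1$-Lipschitz $F$ with $F(0)=0$ is a uniform limit on $\Delta_\X$ of functions $F_a$ with $|a_u(x)|\leq3$. So the second bound gives $|\sigma(F)|\leq6\dLC$.

For the converse, let $a$ range over the compact convex set of nonnegative arrays, indexed by the outputs of $W'$, that satisfy $\sum_x\max_ya_y(x)\leq1$. By the minimax theorem,
\begin{align*}
\delta(W,W')&=\min_V\max_a\sum_{x,y}a_y(x)\big(W'(y|x)-(V\circ W)(y|x)\big)\\
&\leq\max_a\big(P_c(a,W')-P_c(a,W)\big)\leq q\max_a|\sigma(F_a)|.
\end{align*}
Each of these $F_a$ is convex and $1$-Lipschitz. The same argument applies to $\delta(W',W)$.

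\section{Proof of Lemma \ref{lemTest}}
\label{appTest}

(a) The function $R_\theta$ is supported in $[-1,1]$, and $R_\theta''$ is the image of $\sigma$ under $v\mapsto\theta\cdot v$. Hence $\hat\sigma(r\theta)=-r^2\hat R_\theta(r)$. By polar coordinates and Plancherel's theorem,
$$\int|\xi|^{-k-3}|\hat\sigma(\xi)|^2\,d\xi=\int_{\mathbb S^{k-1}}\int_0^\infty|\hat R_\theta(r)|^2\,dr\,d\theta\leq2\pi|\mathbb S^{k-1}|\rho^2.$$
Now apply the Cauchy--Schwarz inequality to $|\sigma(g)|\leq(2\pi)^{-k}\int|\hat g||\hat\sigma|$.

(b) Let $\varphi\in C^2(\R)$, $z\in\R^k$ and $t\in\R$. Integrating by parts twice against $R_{z/|z|}$ (the case $z=0$ is trivial) gives
\begin{equation}
\label{eqRidge}
\Big|\int\varphi(z\cdot v+t)\,d\sigma(v)\Big|\leq|z|\,\|\varphi''\|_1\,\rho.
\end{equation}
By Fourier inversion, $u(z)=\int_{\mathbb S^{k-1}}\varphi_\theta(\theta\cdot z)\,d\theta$, where
$$\varphi_\theta(t)=\frac1{2(2\pi)^k}\int_\R|r|^{k-1}\hat u(r\theta)e^{\ii rt}\,dr.$$
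Both $\hat u$ and $\nabla\hat u$ are $O((1+|\xi|)^{-k-3})$. So $r\mapsto|r|^{k+1}\hat u(r\theta)$ is integrable, and it and its derivative have bounded $L^2$ norms. It follows that $\varphi_\theta\in C^2$ and $\|\varphi_\theta''\|_1\lesssim\|(1+|t|)\varphi_\theta''\|_2\lesssim1$. Apply \eqref{eqRidge} with $z=T^\top\theta$ and integrate over $\theta$.

(c) If $(G_0,G)$ is a standard Gaussian vector in $\R\times\R^k$, then
$$\sqrt{b^2+|v-s|^2}=\sqrt{\pi/2}\;\E|bG_0+G\cdot(v-s)|.$$
Since $|t|=2t_+-t$, this proves the first case. For the second, let
$$U(z)=|z|\big(u(z)-u(0)\big)+u(0)\big(\sqrt{1+|z|^2}-1\big).$$
Near the origin, both summands are $O(|z|^2)$. For $|z|\geq3$, we have $U(z)=u(0)(\sqrt{1+|z|^2}-|z|-1)$. Differentiating these expressions gives
$$|D^\ell U(z)|\lesssim\min\{|z|^2,1\}\,|z|^{-\ell}\qquad(z\neq0,\;0\leq\ell\leq k+3).$$
A smooth dyadic partition of unity therefore gives $U(z)=\sum_{i\in\mathbb Z}\min\{4^i,1\}\,u_i(2^{-i}z)$, where the $u_i$ are bumps and the series converges boundedly. By (b), the integral of $rU((v-s)/r)$ against $\sigma$ is at most $C\rho\sum_i2^{-|i|}$ in absolute value. It remains to apply the first case to
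$$|v-s|\,u\Big(\frac{v-s}r\Big)-rU\Big(\frac{v-s}r\Big)=u(0)\Big(|v-s|-\sqrt{r^2+|v-s|^2}+r\Big).$$

\section{Proof of Lemma \ref{lemSurface}}
\label{appSurface}

Fix a convex $1$-Lipschitz function $f$. Let $y_P=(\tau_P(f)/(h|P|))^2$, which lies in $[0,1]$, and let $Y(f)=\sum_Py_P$. We first show that $Y(f)$ has a bounded exponential moment.

For a leaf $P$, put $g(t,z)=\mathbf1_P(z)\,\partial^2f(t,z)$. Convexity and the Lipschitz bound give $0\leq g\leq2h$ and $\int g(t,z)\,dt\leq2h^2$. Hence $\|g\|_2^2\leq4h^3|P|$. For $(\alpha,\beta)\in\R\times\R^j$, let
$$I(\alpha,\beta)=\int_P(\partial^qf)(\alpha+\beta\cdot z,z)\,dz=\int(\partial^jg)(\alpha+\beta\cdot z,z)\,dz.$$
If $\tilde g$ is the Fourier transform of $g$ in $t$, then the Fourier transform of $I$ in $\alpha$ is $(e^{\ii h\xi}-1)^j\int\tilde g(\xi,z)e^{\ii\xi\beta\cdot z}\,dz$. We apply Plancherel's theorem in $\alpha$ and then in $\beta$, and use $|e^{\ii s}-1|^2\leq2|s|$:
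$$\iint I^2\,d\alpha\,d\beta=(2\pi)^{j-1}\iint\frac{|e^{\ii h\xi}-1|^{2j}}{|\xi|^j}\,|\tilde g(\xi,z)|^2\,dz\,d\xi\lesssim h^{j+3}|P|.$$

On $P$, the function $\Phi$ equals $\sum_{Q\supset P}(\alpha_Q+\beta_Q\cdot(z-z_Q))$, which we write as $\alpha+\beta\cdot z$. Let $\mathcal G_i$ be the $\sigma$-algebra generated by the random choices of levels at most $i$. Given everything except the choice for the cube of level $i\geq1$ containing $P$, the pair $(\alpha,\beta)$ has a density bounded by $4^i2^{ij}=2^{qi}$. Therefore,
\begin{equation}
\label{eqOneLeaf}
\E[y_P\mid\mathcal G_{i-1}]\lesssim2^{qi}\,\frac{h^{j+1}}{|P|}\asymp2^{-q(J-i)}.
\end{equation}

Let $Y_i=\E[Y(f)\mid\mathcal G_i]$. Then $Y_i=\sum_QX_Q$, where $Q$ ranges over the cubes of level $i$ and $X_Q=\sum_{P\subset Q}\E[y_P\mid\mathcal G_i]$. Such a cube contains $2^{j(J-i)}$ leaves, and $q=j+2$. So \eqref{eqOneLeaf} for $i<J$, and $y_P\leq1$ for $i=J$, give
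$$0\leq X_Q\leq b_i:=C\,4^{-(J-i)}.$$
In particular, $Y_0\leq C$. The variable $X_Q$ depends only on the choices for $Q$ and its ancestors. Hence the $X_Q$ of level $i$ are independent given $\mathcal G_{i-1}$. Since $e^s\leq1+s+s^2$ on $[0,1]$, we obtain
$$\E[e^{\lambda Y_i}\mid\mathcal G_{i-1}]\leq\exp\big(\lambda(1+\lambda b_i)Y_{i-1}\big)\qquad\text{for }0\leq\lambda\leq1/b_i.$$
The sum $\sum_ib_i$ is bounded independently of $J$, so we can choose a constant $c$ with $2c\sum_ib_i\leq\log2$. The recursion $\lambda_J=c$, $\lambda_{i-1}=\lambda_i(1+\lambda_ib_i)$ then keeps every $\lambda_i$ at most $2c$. Iterating the last inequality gives $\E e^{cY(f)}\leq e^{2cY_0}\lesssim1$.

For each $m$, take an $h|P|$-net of $\F_m$ of size at most $e^{CmJ}$; all leaves have the same volume. By Markov's inequality, $Y(f)>KmJ$ has probability $O(e^{-cKmJ})$. For a large constant $K$, the union bound thus gives a realization in which $Y(f)\leq KmJ$ for every $m$ and every $f$ in the $m$-th net. Replacing $f\in\F_m$ by the nearest point of the net changes each $\sqrt{y_P}$ by at most $|P|$, and so changes $Y(f)$ by at most $2\sum_P|P|\leq2$. This proves the lemma.

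\begin{thebibliography}{99}
\bibitem{LeCam} L. Le Cam, ``Sufficiency and approximate sufficiency,'' \emph{Ann. Math. Statist.}, vol. 35, 1964.
\bibitem{Nasser} R. Nasser, ``Topological structures on DMC spaces,'' arXiv:1701.04467, 2017.
\bibitem{Torgersen} E. Torgersen, \emph{Comparison of Statistical Experiments}. Cambridge University Press, 1991.
\bibitem{Buscemi} F. Buscemi, ``Degradable channels, less noisy channels, and quantum statistical morphisms: an equivalence relation,'' \emph{Probl. Inf. Transm.}, vol. 52, 2016.
\bibitem{BourgainLindenstrauss} J. Bourgain and J. Lindenstrauss, ``Projection bodies,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., vol. 1317. Springer, 1988.
\bibitem{YangZhou} Y. Yang and D.-X. Zhou, ``Optimal rates of approximation by shallow ReLU$^k$ neural networks and applications to nonparametric regression,'' arXiv:2304.01561, 2023.
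\bibitem{Bach} F. Bach, ``Breaking the curse of dimensionality with convex neural networks,'' \emph{J. Mach. Learn. Res.}, vol. 18, 2017.
\bibitem{BobkovGotze} S. G. Bobkov and F. G\"otze, ``Quantified Cram\'er--Wold continuity theorem for the Kantorovich transport distance,'' preprint, 2024.
\bibitem{NWS} J. Niles-Weed and J. Shkrob, ``Nearly sharp comparison results for sliced and max-sliced Wasserstein distances,'' arXiv:2608.13374, 2026.
\bibitem{CFMW} G. Carlier, A. Figalli, Q. M\'erigot and Y. Wang, ``Sharp comparisons between sliced Wasserstein and standard 1-Wasserstein distances,'' preprint, 2025.
\bibitem{Zighem} A. Zighem, ``Sharp comparisons of Wasserstein distances with their sliced variants,'' arXiv:2612.02888, 2026.
\bibitem{Doss} N. Doss, Y. Wu, P. Yang and H. H. Zhou, ``Optimal estimation of high-dimensional Gaussian location mixtures,'' \emph{Ann. Statist.}, vol. 51, 2023.
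\bibitem{MSX} T. Mao, J. W. Siegel and J. Xu, ``Approximation rates for shallow ReLU$^k$ neural networks on Sobolev spaces via the Radon transform,'' arXiv:2408.10996, 2024.
\bibitem{Borell} C. Borell, ``Convex measures on locally convex spaces,'' \emph{Ark. Mat.}, vol. 12, 1974.
\bibitem{BubeckEldan} S. Bubeck and R. Eldan, ``The entropic barrier: a simple and optimal universal self-concordant barrier,'' in \emph{Proc. Conference on Learning Theory}, 2015.
\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{Rudin} W. Rudin, ``Some theorems on Fourier coefficients,'' \emph{Proc. Amer. Math. Soc.}, vol. 10, 1959.
\end{thebibliography}

\end{document}
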